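\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\def\SS{\mathbb S}
\def\RR{\mathbb R}
\def\eps{\varepsilon}
\def\tr{\operatorname{tr}}
\def\dv{\operatorname{div}}
\def\rd{\overset{\circ}{Ric}}

\title{Static and critical metrics with Ricci tensor of constant length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the closed vacuum static spaces of dimension four and five whose Ricci tensor has constant length. For critical metrics of the volume functional we solve the same problem in every dimension. We also prove an $L^2$-pinching theorem for static spaces, quasi-Einstein manifolds and shrinking Ricci solitons with isoparametric potential and four-dimensional critical set. The main tools are an integral formula on the critical set, algebraic curvature estimates and the Yamabe--Sobolev inequality.
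\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 53C24, 53C25}

\section{Introduction}

This paper is about static metrics whose Ricci tensor has constant length. A connected Riemannian manifold $(M^n,g)$, $n\geq3$, is a {\em vacuum static space} if it carries a non-constant function $f$ with
$$
\nabla^2f\,=\,f\Big(Ric-\frac{R}{n-1}\,g\Big).
$$
The scalar curvature $R$ is then constant, and it is positive if $M$ is closed~\cite{FM}. The basic examples are the products $\SS^q\times N$, where $Ric_N=q\,g_N$ and $f$ is a height function on the unit sphere $\SS^q$.

Static spaces have been classified under several conditions on the whole curvature tensor or its derivative. The conformally flat case is due to O.~Kobayashi~\cite{Ko} and J.~Lafontaine~\cite{La}. See~\cite{QY} for Bach-flat metrics, \cite{Ki,Li} for harmonic curvature and~\cite{Zh} for cyclic parallel Ricci tensor. Since $R$ is automatically constant, the first scalar condition one can impose is that $|Ric|$ be constant. Under this condition Q.-M.~Cheng and G.~Wei~\cite{CW} obtained a classification in dimension three, where $Ric$ determines the curvature. To our knowledge the problem has remained open in all higher dimensions.

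We solve it for closed manifolds of dimension four and five. Here $\SS^k(\rho)$ is the round sphere of radius $\rho$.

\begin{teo}\label{t-static}
Let $(M^n,g)$, $n=4,5$, be a closed vacuum static space with $|Ric|$ constant. Up to scaling, its universal cover is $\SS^n$, or $\RR\times N^{n-1}$ with $N$ a closed Einstein manifold of positive scalar curvature, or one of
$$
\SS^2(1)\times\SS^2(1/\sqrt2),\qquad \SS^3(1)\times\SS^2(1/\sqrt3),\qquad \SS^2(1)\times\SS^3(1).
$$
\end{teo}

All these spaces occur. The proof has the following consequence in arbitrary dimension.

\begin{cor}\label{c-static}
Let $(M^n,g)$ be a closed vacuum static space with $|Ric|$ constant. If $\tr(Ric^3)$ is constant, or if the sectional curvature is non-negative, then $Ric$ is parallel.
\end{cor}

There are two closely related problems. H.-D.~Cao conjectured that a complete gradient shrinking Ricci soliton, $Ric+\nabla^2f=\lambda g$ with $\lambda>0$, has parallel Ricci tensor if $R$ is constant (see~\cite{CZ}). Following~\cite{HPW2}, J.~Costa, E.~Ribeiro Jr.\ and D.~Zhou~\cite{CRZ} asked the analogous question for compact {\em $m$-quasi-Einstein manifolds with boundary}, $m>1$. These are the solutions of
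$$
\nabla^2f=\frac fm\,(Ric-\lambda g),\qquad f>0\ \text{ in the interior},\qquad f=0\ \text{ on }\partial M\neq\emptyset .
$$
Dimension four was settled in~\cite{CZ,CRZ}, and one five-dimensional quasi-Einstein case in~\cite{ZC}. Recently F.~Li, W.~Li, J.~Ou, Y.~Qu, G.~Wu and D.~Zhou~\cite{LLO} proved Cao's conjecture when the critical set of $f$ is totally geodesic. M.~Hor\'acio~\cite{H1} showed that this is so when the critical set has dimension two or three. In~\cite{H2} he extended both results to quasi-Einstein manifolds with $m>1$, which settles dimension five. Static spaces correspond to the excluded value $m=1$, for which constant scalar curvature is no restriction.

Theorem~\ref{t-static} will follow from a result which treats the three problems together. We write $W$ for the Weyl tensor of a four-manifold $N$, with $|W|^2=W_{ijlp}W_{ijlp}$, and $Y(N,[g])$ for its Yamabe constant.

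\begin{teo}\label{t-main}
Let $(M^n,g)$ be one of the following, with non-constant potential $f$:
\begin{itemize}
\item[(a)] a closed vacuum static space with $|Ric|$ constant;
\item[(b)] a compact $m$-quasi-Einstein manifold with boundary, $m>1$, with $R$ constant;
\item[(c)] a complete gradient shrinking Ricci soliton with $R$ constant.
\end{itemize}
The components $N$ of the critical set of $f$ are closed submanifolds of a common dimension $k$. Assume that $k\leq3$, or that $k=4$ and the induced metric on each component satisfies
\begin{equation}\label{pinch}
\int_N|W|^2\,dV\,\leq\,\frac1{1452}\,Y(N,[g])^2 .
\end{equation}
Then the Ricci tensor of $M$ is parallel. If $k=4$, each $N$ is a quotient of a round $\SS^4$.
\end{teo}

\begin{rem}
In cases (b) and (c) the statement for $k\leq3$ is contained in~\cite{H1,H2,LLO}. What is new is case (a), and the statement for $k=4$ in all three cases. We do not know whether~\eqref{pinch} can be dropped, and we do not claim that its constant is sharp. Thus the two conjectures above are not settled here, and for six-dimensional static spaces the case $k=4$ is settled only under~\eqref{pinch}.
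\end{rem}

We first show that in case (a) the potential is isoparametric, as it is in cases (b) and (c). The argument then has the same two steps as in~\cite{H1,H2,LLO}: the critical set is totally geodesic, and this forces rigidity. For the first step we expand the volume density of the tubes around $N$, in the manner of A.~Gray and L.~Vanhecke~\cite{GV}. The fourth order term gives an integral formula for the second fundamental form (Proposition~\ref{p-int}). When $k=4$ we combine it with a Simons identity~\cite{Si} and with the Kato, H\"older and Yamabe--Sobolev inequalities, as is done in~\cite{HV,Ca} for other tensors.

Finally we consider the inhomogeneous static equation. A compact connected manifold with non-empty boundary is a {\em critical metric of the volume functional}, in the sense of P.~Miao and L.-F.~Tam~\cite{MT1}, if there is a smooth function $f$ with
\begin{equation}\label{mt}
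-(\Delta f)\,g+\nabla^2f-f\,Ric=g,\qquad f=0\ \text{ on }\partial M .
\end{equation}
Here a short expansion at the boundary gives the full answer.

\begin{teo}\label{t-mt}
A critical metric of the volume functional of dimension $n\geq3$ with $|Ric|$ constant is a geodesic ball in a simply connected space form.
\end{teo}

\section{Algebraic preliminaries}

Components are taken in orthonormal frames and repeated indices are summed. Our conventions are
$$
[\nabla_\alpha,\nabla_\beta]X_\gamma=R_{\alpha\beta\gamma\delta}X_\delta,\qquad R_{\alpha\gamma}=R_{\alpha\beta\gamma\beta},
$$
so that $R_{1212}$ is a sectional curvature. The squared norm of a tensor is the sum of the squares of all its components.

Let $N^k\subset M^n$ be a submanifold. The indices $i,j,l,p$ are tangent to $N$, the indices $a,b,c,d$ are normal, and Greek indices are arbitrary. Let $B_a$ be the symmetric matrix $B_{aij}=\langle\nabla_{e_i}e_a,e_j\rangle$. Let $S_{ab}$ and $A_{ab}$ be the symmetric and skew-symmetric parts of the matrix $B_aB_b$, and set
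$$
E=B_aB_a,\qquad G_{ab}=\langle B_a,B_b\rangle,\qquad \tau=\tr(B_aB_bB_aB_b).
$$
Then $\tr E=\tr G=|B|^2$ and
\begin{equation}\label{SA}
|S|^2=\tfrac12(|E|^2+\tau),\qquad |A|^2=\tfrac12(|E|^2-\tau),\qquad \tau\leq|G|^2 .
\end{equation}
The inequality holds because the tensor $B_{aij}B_{alp}$ has squared norm $|G|^2$, and $\tau$ is its inner product with a permutation of itself.

We name some components of the ambient curvature:
$$
U_{abij}=\tfrac12(R_{aibj}+R_{ajbi}),\qquad F_{abij}=R_{abij},\qquad C_{ijal}=R_{ijal},
$$
$$
u_{ij}=R_{aiaj},\qquad v_{ab}=R_{aibi},\qquad w_{ai}=R_{abib},\qquad \omega=R_{lipj}B_{alp}B_{aij}.
$$
By the first Bianchi identity, $R_{aibj}=U_{abij}+\frac12F_{abij}$. In this section we work at one point of $N$ and assume that, for some $\lambda>0$,
\begin{equation}\label{alg}
\tr B_a=0,\qquad R_{ij}=\lambda\delta_{ij},\qquad R_{ai}=0,\qquad v=-\tfrac32G .
\end{equation}
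In particular $\tr u=-\frac32|B|^2$. Moreover $w_{ai}=-C_{ilal}$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{wC}
|w|^2\leq\frac{k-1}2\,|C|^2 .
\end{equation}
The quantity we need to estimate is
$$
Q=6|U|^2+12\langle U,S\rangle+3|F|^2-3\langle F,A\rangle+9|u|^2+33\langle u,E\rangle-15\,\omega-\tfrac{39}4|G|^2+30|E|^2+15\tau .
$$

\begin{lemma}\label{l-three}
If $k\leq3$, then $Q\geq\frac{15}2\lambda|B|^2$.
\end{lemma}

\begin{proof}
If $k\leq1$, then $B=0$ and $Q$ is a sum of squares. If $k=2,3$, the tensor $R_{ijlp}$ is determined by its Ricci contraction $\lambda I-u$, and
$$
\omega=-2\langle\lambda I-u,E\rangle+\tfrac12\tr(\lambda I-u)|B|^2=-\tfrac{4-k}2\lambda|B|^2+2\langle u,E\rangle+\tfrac34|B|^4 .
$$
Trace-free symmetric matrices of size at most three satisfy $\tr X^4=\frac12|X|^4$. Polarization gives
\begin{equation}\label{CH}
2|E|^2+\tau=\tfrac12|B|^4+|G|^2 .
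\end{equation}
Using these identities and~\eqref{SA}, we complete the squares:
\begin{align*}
Q-\tfrac{15(4-k)}2\lambda|B|^2={}&6|U+S|^2+3\big|F-\tfrac12A\big|^2+9\big|u+\tfrac16E\big|^2\\
&-\tfrac{29}8|E|^2-\tfrac{21}8\tau+\tfrac{21}4|G|^2-\tfrac{15}4|B|^4 .
\end{align*}
Since $\tr(u+\frac16E)=-\frac43|B|^2$, the third square is at least $\frac{16}3|B|^4$. By~\eqref{CH} we have $\frac{29}8|E|^2+\frac{21}8\tau\leq\frac{21}{16}|B|^4+\frac{21}8|G|^2$. Hence the right-hand side is at least $\frac{13}{48}|B|^4+\frac{21}8|G|^2$.
\end{proof}

In dimension four the Weyl tensor of $N$ enters. The Gauss equation reads
\begin{equation}\label{gauss}
R^N_{lipj}=R_{lipj}+B_{alp}B_{aij}-B_{alj}B_{aip},\qquad Ric^N=\lambda I-u-E,\qquad R^N=k\lambda+\tfrac12|B|^2 .
\end{equation}
Put $\omega^N=R^N_{lipj}B_{alp}B_{aij}=\omega+|G|^2-\tau$ and
$$
Q_1=\langle Ric^N,E\rangle-\omega^N-\langle F,A\rangle-2|A|^2 .
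$$

\begin{lemma}\label{l-four}
If $k=4$, then
$$
Q+\tfrac32Q_1-6\lambda|B|^2\,\geq\,\tfrac14R^N|B|^2+\tfrac1{18}|B|^4-\tfrac{11\sqrt3}2\,|W||B|^2 .
$$
\end{lemma}

\begin{proof}
Let $W(B)=W_{lipj}B_{alp}B_{aij}$. Decomposing the curvature of $N$, we find
$$
\omega^N=W(B)-\langle Ric^N,E\rangle+\tfrac16R^N|B|^2=W(B)-\tfrac13\lambda|B|^2+\langle u,E\rangle+|E|^2+\tfrac1{12}|B|^4 .
$$
Therefore
\begin{align*}
Q={}&6|U|^2+12\langle U,S\rangle+3|F|^2-3\langle F,A\rangle+9|u|^2+18\langle u,E\rangle\\
&+\tfrac{21}4|G|^2+15|E|^2-\tfrac54|B|^4+5\lambda|B|^2-15W(B),\\
Q_1={}&\tfrac43\lambda|B|^2-2\langle u,E\rangle-\langle F,A\rangle-3|E|^2+\tau-\tfrac1{12}|B|^4-W(B).
\end{align*}
By~\eqref{SA} it follows that
\begin{align*}
Q+\tfrac32Q_1-6\lambda|B|^2={}&6|U+S|^2+3\big|F-\tfrac34A\big|^2+9\big|u+\tfrac56E\big|^2+\tfrac{13}{16}|A|^2\\
&+\tfrac{21}4|G|^2-\tfrac14\tau-\tfrac{11}8|B|^4+\lambda|B|^2-\tfrac{33}2W(B).
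\end{align*}
Since $\tr(u+\frac56E)=-\frac23|B|^2$, the third square is at least $|B|^4$. The matrices $B_a$ lie in a space of dimension nine, so $G$ has rank at most nine and
$$
\tfrac{21}4|G|^2-\tfrac14\tau\geq5|G|^2\geq\tfrac59|B|^4 .
$$
Now $1+\frac59-\frac{11}8=\frac18+\frac1{18}$ and $\lambda+\frac18|B|^2=\frac14R^N$. It remains to apply to each $B_a$ Huisken's inequality~\cite[Lemma 3.4]{Hu}, which in dimension four states that $|W_{lipj}X_{lp}X_{ij}|\leq\frac1{\sqrt3}|W||X|^2$ for trace-free symmetric $X$.
\end{proof}

\section{Proof of the main theorem}

We begin by reducing the three cases of Theorem~\ref{t-main} to one system for a function $\phi$ and a symmetric tensor $P$:
\begin{equation}\label{sys}
\nabla^2\phi=(1-\eps\phi)P,\qquad |\nabla\phi|^2=2\phi-\eps\phi^2,\qquad Ric=\lambda g-mP,\qquad \tr P=q .
\end{equation}
Here $\eps\in\{0,1\}$, the constants $m$ and $q$ are positive, and $\lambda=m+\eps(q-1)$.

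\begin{lemma}\label{l-red}
After normalizing $g$ and $f$, system~\eqref{sys} holds with
\begin{itemize}
\item[(a)] $\eps=1$, $m=1$ and $\phi=1\mp f$;
\item[(b)] $\eps=1$ and $\phi=1-f$;
\item[(c)] $\eps=0$, $m=\lambda$ and $\phi=f/\lambda$.
\end{itemize}
The critical set of $f$ is compact and non-empty. It is the zero set of $\phi$, where both signs are used in case {\rm(a)}.
\end{lemma}

\begin{proof}
(a) Let $\lambda=R/(n-1)>0$ and $P=\lambda g-Ric$. Then $\nabla^2f=-fP$, $\tr P=\lambda$ and $\dv P=0$. Since $|P|$ is constant, we can rescale $g$ so that $|P|^2=\tr P=:q$. We use a variant of the divergence argument of~\cite{BGH}. Put $\Phi=|\nabla f|^2+f^2$ and $Z=\nabla f-P\nabla f$. Then
$$
\nabla\Phi=2fZ,\qquad \dv Z=f(|P|^2-\tr P)=0 .
$$
As $\Delta f=-qf$, the function $f$ changes sign. At a maximum point of $f$ we have $P\geq0$, so $q=|P|^2\leq q^2$ and $q\geq1$. Consequently $Ric\geq(q-\sqrt q\,)g\geq0$ on $M$.

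If $q=1$, then $Z=Ric(\nabla f)$ and $\int_MRic(\nabla f,\nabla f)=-\int_Mf\dv Z=0$, so $Z=0$. Suppose $q>1$. The zero set of $f$ is a regular, totally geodesic hypersurface on which $|\nabla f|$ is locally constant~\cite{FM}. It is connected, because two closed minimal hypersurfaces in a closed manifold with $Ric>0$ must meet~\cite{Fr}. So $\Phi$ has a single value $\Phi_0$ on it. Integrating $\dv((\Phi-\Phi_0)Z)=2f|Z|^2$ over $\{f>0\}$ and over $\{f<0\}$ gives $Z=0$ again. In both cases $\Phi$ is constant, and we normalize $\Phi=1$.

(b) Let $P=(\lambda g-Ric)/m$, which has constant trace $q$. The function $f\Delta f+(m-1)|\nabla f|^2+\lambda f^2$ is constant (see~\cite[Section 3]{HPW2}), and it equals $(m-1)|\nabla f|^2+(\lambda-q)f^2$. Comparing a maximum point of $f$ with a regular point shows that $\lambda>q$. We rescale so that $\lambda-q=m-1$ and $|\nabla f|^2+f^2=1$.

(c) The function $R+|\nabla f|^2-2\lambda f$ is constant, so after adding a constant to $f$ we have $|\nabla f|^2=2\lambda f$. The potential is proper~\cite{CaZ}, hence its zero set is compact and non-empty. Finally $q=\Delta\phi$ is constant, and it is positive because the non-constant function $\phi$ attains its minimum.
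\end{proof}

From now on $N$ is a component of $\{\phi=0\}$ and $r$ is the distance from $N$. We write $s=\sin r$ if $\eps=1$ and $s=r$ if $\eps=0$.

\begin{lemma}\label{l-focal}
The set $N$ is a closed submanifold of codimension $q$. Along $N$ the tensor $P$ is the projection onto the normal space. Near $N$ we have $\nabla\phi=s\nabla r$, $1-\eps\phi=s'$ and
\begin{equation}\label{iso}
P=dr^2+\frac s{s'}\nabla^2r,\qquad \Delta r=(q-1)\frac{s'}s,\qquad Ric(\nabla r,\nabla r)=\eps(q-1),\qquad |P|^2=q .
\end{equation}
\end{lemma}

\begin{proof}
This is standard for transnormal functions~\cite{Wa,HPW2}, and we include a short proof. Differentiating the second equation in~\eqref{sys} twice at $x\in N$ gives $P^2=P$, so $P$ has rank $q$ at $x$. By the Morse lemma with parameters, $\phi=\frac12|y|^2+\psi(z)$ in coordinates $(y,z)\in\RR^q\times\RR^{n-q}$ centred at $x$, where $\psi\geq0$ has zero $2$-jet at the origin. On $\{y=0\}$, \eqref{sys} gives $|\partial\psi|^2\geq c\,\psi$ with $c>0$. On the other hand, if $|\partial^2\psi|\leq\delta$ on the ball of radius $2|z|$, then
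$$
0\leq\psi\big(z-\delta^{-1}\partial\psi(z)\big)\leq\psi(z)-\frac1{2\delta}|\partial\psi(z)|^2 .
$$
Taking $\delta<c/2$ shows that $\psi=0$ near the origin. Thus $N=\{y=0\}$ locally.

The function $\arccos(1-\phi)$, or $\sqrt{2\phi}$ if $\eps=0$, vanishes on $N$ and has unit gradient elsewhere near $N$. So it equals $r$, and the first three formulas in~\eqref{iso} follow. The last one follows from the Bochner formula $|\nabla^2r|^2+\partial_r\Delta r+Ric(\nabla r,\nabla r)=0$.
\end{proof}

In particular $k=n-q$ is the same for all components, and $\lambda>0$. Put $H_{\alpha\beta\gamma}=\nabla_\alpha P_{\beta\gamma}-\nabla_\beta P_{\alpha\gamma}$. The Ricci identity for $\nabla\phi$ and the contracted Bianchi identities give
\begin{equation}\label{cod}
s'H_{\alpha\beta\gamma}=R_{\alpha\beta\gamma\delta}\phi_\delta+\eps(\phi_\alpha P_{\beta\gamma}-\phi_\beta P_{\alpha\gamma}),\qquad \nabla_\delta R_{\alpha\beta\gamma\delta}=mH_{\alpha\beta\gamma},\qquad \dv P=0 .
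\end{equation}
Hence $\nabla P$ is totally symmetric on $N$. Differentiating the normal projection along $N$ gives $\nabla_iP_{aj}=B_{aij}$ and $\nabla_iP_{ab}=\nabla_iP_{jl}=0$. Also $\nabla_aP_{bc}=0$, because $P(\nabla r,\nabla r)=1$. Together with~\eqref{cod} and its first derivative, this yields the following identities on $N$:
\begin{equation}\label{onN}
\begin{gathered}
R_{ij}=\lambda\delta_{ij},\qquad R_{ai}=0,\qquad R_{ab}=\eps(q-1)\delta_{ab},\qquad \nabla_aR_{ij}=\nabla_iR_{aj}=-mB_{aij},\\
\nabla_\delta R_{\alpha\beta\gamma\delta}=0,\qquad \nabla_j\nabla_\delta R_{\alpha\beta\gamma\delta}=0,\qquad \nabla_a\nabla_\delta R_{iai\delta}=m\tr u .
\end{gathered}
\end{equation}
Set $\bar R_{abcd}=R_{abcd}-\eps(\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc})$.

\begin{prop}\label{p-int}
The relations~\eqref{alg} hold on $N$, and
\begin{equation}\label{main}
\int_N\Big(Q+\tfrac{15}2|C|^2-3|w|^2+3R_{iabc}R_{iabc}+\tfrac12|\bar R|^2+(3\eps-6\lambda)|B|^2\Big)\,dV=0 .
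\end{equation}
\end{prop}

\begin{proof}
{\em Step 1: the volume density.} Fix a unit normal $\nu$ and a parallel frame along the geodesic with initial velocity $\nu$. Let $K=R(\nu,\cdot,\nu,\cdot)$ be the Jacobi operator on $\nu^\perp$, and let $K',K''$ be its derivatives at $r=0$. Let $\Pi_1$ and $\Pi_2$ be the projections of $\nu^\perp$ onto $TN$ and onto its complement. Denote the corresponding blocks of $K$ by $K_{11},K_{12},K_{22}$, and extend $B_\nu=\nu_aB_a$ by zero.

Solve $J''=-K(r)J$ with $J(0)=\Pi_1$ and $J'(0)=B_\nu+\Pi_2$. The volume density is $\det J=r^{q-1}\Theta$, where $\Theta=\det(I+rX_1+\dots+r^4X_4+O(r^5))$ and
\begin{gather*}
X_1=B_\nu,\qquad X_2=-\tfrac12K\Pi_1-\tfrac16K\Pi_2,\qquad X_3=-\tfrac16(K'\Pi_1+KB_\nu)-\tfrac1{12}K'\Pi_2,\\
X_4=\tfrac1{24}(K^2-K'')\Pi_1-\tfrac1{12}K'B_\nu+\big(\tfrac1{120}K^2-\tfrac1{40}K''\big)\Pi_2 .
\end{gather*}
By~\eqref{iso} we have $\tr K=\eps(q-1)$, $\tr K''=0$ and
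$$
\log\Theta=(q-1)\log\frac sr=-\eps(q-1)\Big(\frac{r^2}6+\frac{r^4}{180}\Big)+O(r^6).
$$
The terms of order one and two give $\tr B_\nu=0$ and $\tr K_{11}=-\frac32|B_\nu|^2$. Together with~\eqref{onN}, this proves~\eqref{alg}.

The coefficient of $r^4$ in $\log\Theta$ is $\tr(X_4-\frac12X_2^2-X_1X_3+X_1^2X_2-\frac14X_1^4)$. Put $\bar K=K_{22}-\eps I$, so that $\tr\bar K=\frac32|B_\nu|^2$. Comparing coefficients and multiplying by $-60$, we obtain
$$
5|K_{11}|^2+2|K_{12}|^2+\tfrac13|\bar K|^2+\eps|B_\nu|^2+\tr K''_{11}-5\langle K',B_\nu\rangle+20\langle K,B_\nu^2\rangle+15\tr B_\nu^4=0 .
$$
We average over $\nu$. For a four-tensor $T$ on the normal space, $q(q+2)$ times the mean of $T(\nu,\nu,\nu,\nu)$ is $T_{aabb}+T_{abab}+T_{abba}$. Using the first Bianchi identity and $\bar R_{acbc}=-v_{ab}$, we get
\begin{equation}\label{avg}
\begin{split}
0={}&5|u|^2+10|U|^2+2|w|^2+3R_{iabc}R_{iabc}+\tfrac13|v|^2+\tfrac12|\bar R|^2+\eps(q+2)|B|^2\\
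&+T_2-5T_1+20\langle u,E\rangle+40\langle U,S\rangle+30|E|^2+15\tau,
\end{split}
\end{equation}
where
$$
T_1=(2\nabla_aR_{aibj}+\nabla_bR_{aiaj})B_{bij},\qquad T_2=\nabla_a\nabla_aR_{bibi}+2\nabla_a\nabla_bR_{aibi}.
$$

{\em Step 2: removing the normal derivatives.} Let
$$
J_1=B_{bij}\nabla_lR_{libj},\qquad J_2=B_{bij}\nabla_iR_{lblj}.
$$
By~\eqref{onN}, $\nabla_aR_{aibj}=-\nabla_lR_{libj}$ and $\nabla_bR_{aiaj}=-mB_{bij}-\nabla_bR_{lilj}$. The second Bianchi identity gives $\nabla_bR_{lilj}=\nabla_lR_{ljbi}+\nabla_iR_{lblj}$. Hence
\begin{equation}\label{T1}
T_1=-3J_1-J_2-m|B|^2 .
\end{equation}
Next we use the Bianchi identities
$$
\nabla_lR_{liji}=\tfrac12\nabla_jR_{lili},\qquad \nabla_aR_{abib}=\tfrac12\nabla_iR_{abab},\qquad \nabla_aR_{bibi}=\nabla_bR_{aibi}+\nabla_iR_{ibab},
$$
which also hold with one more derivative in front. With~\eqref{onN} they give
\begin{align*}
\nabla_a\nabla_bR_{aibi}&=m\tr u-\nabla_a\nabla_jR_{aiji}=m\tr u+\tfrac12\nabla_j\nabla_jR_{lili}-[\nabla_a,\nabla_j]R_{aiji},\\
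\nabla_a\nabla_aR_{bibi}&=\nabla_a\nabla_bR_{aibi}+\tfrac12\nabla_j\nabla_jR_{abab}-[\nabla_i,\nabla_a]R_{ibab}.
\end{align*}
The first commutator is
$$
[\nabla_a,\nabla_j]R_{aiji}=R_{aja\delta}R_{\delta iji}+R_{ajj\delta}R_{ai\delta i}+R_{aji\delta}(R_{a\delta ji}+R_{aij\delta}).
$$
Its first term is $\lambda\tr u-|u|^2-|w|^2$ and its second term is $-|v|^2-|w|^2$. In the third term the tangent values of $\delta$ contribute zero by symmetry, and the normal values contribute $\langle U-\frac12F,U+\frac32F\rangle$. The second commutator is found by exchanging tangent and normal indices. Thus, with
$$
\Gamma=|u|^2+|v|^2+2|w|^2-|U|^2+\tfrac34|F|^2,
$$
the two commutators equal $\lambda\tr u-\Gamma$ and $\eps(q-1)\tr u-\Gamma$. Since $\lambda-m=\eps(q-1)$ and $\tr u=-\frac32|B|^2$, we conclude that
\begin{equation}\label{T2}
T_2=\tfrac32\nabla_j\nabla_jR_{lili}+\tfrac12\nabla_j\nabla_jR_{abab}+4\Gamma+6\eps(q-1)|B|^2 .
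\end{equation}

{\em Step 3: integration by parts.} Let $D$ be the induced connection on the tangent and normal bundles of $N$. For an ambient one-form $X$,
$$
\nabla_lX_i=D_lX_i+B_{ali}X_a,\qquad \nabla_lX_a=D_lX_a-B_{alp}X_p,
$$
and the same rule applies to each index of a tensor. We write $\equiv$ between functions with the same integral over $N$. Applying the rule to $\nabla Rm$, and using $\tr B_a=0$ and $\nabla_jR_{al}=-mB_{ajl}$, we get
$$
\nabla_j\nabla_jR_{lili}\equiv4J_2,\qquad \nabla_j\nabla_jR_{abab}\equiv-4B_{ajl}\nabla_jR_{lbab}=4J_2+4m|B|^2 .
$$
So~\eqref{T1} and~\eqref{T2} give
\begin{equation}\label{T12}
T_2-5T_1\equiv15J_1+13J_2+4\Gamma+\big(7m+6\eps(q-1)\big)|B|^2 .
\end{equation}
The same rule applied to $Rm$ gives
\begin{align*}
\nabla_lR_{libj}&=D_lR_{libj}+B_{ali}R_{labj}-B_{blp}R_{lipj}+B_{alj}R_{liba},\\
\nabla_iR_{lblj}&=-D_iw_{bj}+B_{ail}(R_{ablj}+R_{lbaj})-B_{bip}(\lambda\delta_{pj}-u_{pj})+B_{aij}v_{ab}.
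\end{align*}
The Codazzi equation and its trace are
\begin{equation}\label{codazzi}
D_lB_{bij}-D_iB_{blj}=-C_{libj},\qquad D_jB_{bij}=-w_{bi}.
\end{equation}
We contract the two previous formulas with $B_{bij}$ and integrate the $D$-terms by parts. The result is
\begin{align*}
J_1&\equiv\tfrac12|C|^2-\langle U,S\rangle-\tfrac32\langle F,A\rangle-\omega,\\
J_2&\equiv-|w|^2-\langle U,S\rangle+\tfrac32\langle F,A\rangle+\langle u,E\rangle-\lambda|B|^2-\tfrac32|G|^2 .
\end{align*}
Inserting these in~\eqref{T12} and then in~\eqref{avg}, and using $|v|^2=\frac94|G|^2$, we obtain~\eqref{main}.
\end{proof}

The next proposition is due to~\cite{LLO} in case (c) and to~\cite{H2} in case (b). We need it in case (a), and give a proof which covers all three.

\begin{prop}\label{p-rigid}
If every component of the critical set is totally geodesic, then $\nabla Ric=0$.
\end{prop}

\begin{proof}
{\em Step 1: a divergence identity.} Near $N$ put
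$$
e=\tr P^3-q,\qquad V=\dv(P^2),\qquad \mathcal Q=|\nabla P|^2-2\nabla_\alpha P_{\beta\gamma}\nabla_\beta P_{\alpha\gamma}.
$$
Since $\dv P=0$ and $|P|$ is constant, $V_\beta=P_{\alpha\gamma}\nabla_\alpha P_{\beta\gamma}=P_{\alpha\gamma}H_{\alpha\beta\gamma}$. Taking the divergence of $P^2\nabla\phi=\nabla\phi$ gives $\langle V,\nabla\phi\rangle=-s'e$. Write $Rm(P)=R_{\alpha\beta\gamma\delta}P_{\alpha\gamma}P_{\beta\delta}$. The first expression for $V$ and the Ricci identity give
$$
\dv V=\nabla_\alpha P_{\beta\gamma}\nabla_\beta P_{\alpha\gamma}+\lambda q-m\tr P^3-Rm(P).
$$
The second expression and~\eqref{cod} give
$$
\dv V=\nabla_\alpha P_{\beta\gamma}\nabla_\beta P_{\alpha\gamma}-|\nabla P|^2+Rm(P)+\eps(\tr P^3-q^2)-(m+\eps)e .
$$
Their sum is $2\dv V=-\mathcal Q-2me$. Hence, for small $\rho>0$,
\begin{equation}\label{tube}
\int_{\{r<\rho\}}(\mathcal Q+2me)=2\,\frac{s'(\rho)}{s(\rho)}\int_{\{r=\rho\}}e .
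\end{equation}

{\em Step 2: comparison with a product.} If $B=0$, then $C=0$ and $w=0$ by~\eqref{codazzi}, and~\eqref{main} gives $U=0$ and $F=0$. So $Ric^N=\lambda g_N$ and the normal bundle is flat. Let $y\in\RR^q$ be Fermi coordinates with respect to a local parallel normal frame. The metric
$$
g_0=g_N+dr^2+s^2g_{\SS^{q-1}}
$$
is well defined near $N$. It satisfies~\eqref{sys} with the same $\phi$ and with a parallel projection $P_0$. Moreover $g-g_0=O(r^2)$.

Suppose that $g-g_0=h+O(r^{\ell+1})$, where $h$ is homogeneous of degree $\ell\geq2$ in $y$. We claim that $h=0$. Denote its blocks by $\eta_{ij}$, $\xi_{ai}$ and $\zeta_{ab}$. By the Gauss lemma, $y_a\xi_{ai}=0$ and $y_a\zeta_{ab}=0$. Set $\pi_a=1$ and $\pi_i=0$. Since $2s'P=\mathcal L_{s\partial_r}g$, and likewise for $g_0$,
$$
(P-P_0)_{\alpha\beta}=\tfrac12(\ell+\pi_\alpha+\pi_\beta)h_{\alpha\beta}+O(r^{\ell+1}).
$$
So, up to $O(r^{\ell+1})$, the eigenvalues of $P$ with respect to $g$ are those of $\frac\ell2\eta$ and of $I+\frac\ell2\zeta$. From $\tr P=|P|^2=q$ we get $\tr\eta=\tr\zeta=0$. We also get $e=\tr(P^3-\frac32P^2)+\frac q2$. The polynomial $x^3-\frac32x^2$ is critical at $0$ and $1$, so
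\begin{equation}\label{e0}
e=\tfrac38\ell^2(|\zeta|^2-|\eta|^2)+O(r^{2\ell+1}).
\end{equation}
Next, $\nabla_\alpha P_{\beta\gamma}=T_{\alpha\beta\gamma}+O(r^\ell)$, where
$$
T_{\alpha\beta\gamma}=\tfrac\ell2\partial_\alpha h_{\beta\gamma}+\tfrac12(\pi_\beta-\pi_\gamma)(\partial_\beta h_{\alpha\gamma}-\partial_\gamma h_{\alpha\beta})
$$
and only derivatives in $y$ are kept. Up to symmetry in the last two indices, the non-zero components are
$$
T_{abc}=\tfrac\ell2\partial_a\zeta_{bc},\qquad T_{aij}=\tfrac\ell2\partial_a\eta_{ij},\qquad T_{iaj}=\tfrac12\partial_a\eta_{ij},\qquad T_{abi}=\tfrac\ell2\partial_a\xi_{bi}+\tfrac12\partial_b\xi_{ai}.
$$
Therefore, up to $O(r^{2\ell-1})$,
\begin{equation}\label{Q0}
\mathcal Q=\tfrac{\ell(\ell-4)}4|\partial\eta|^2+\tfrac{\ell^2}4\big(|\partial\zeta|^2-2\partial_a\zeta_{bc}\partial_b\zeta_{ac}\big)+\tfrac{(\ell-1)^2}4|d\xi|^2,
\end{equation}
where $(d\xi)_{abi}=\partial_a\xi_{bi}-\partial_b\xi_{ai}$.

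The equation $\dv P=0$ gives $\partial_a\zeta_{ab}=0$. By~\eqref{sys}, $Ric(g)-Ric(g_0)=O(r^\ell)$. The vanishing of the term of degree $\ell-2$ then shows that $\eta$ and $\zeta$ are harmonic in $y$. On the unit ball $\mathbb B\subset\RR^q$, integration by parts gives
$$
\int_{\mathbb B}|\partial\eta|^2=\ell\int_{\partial\mathbb B}|\eta|^2,\qquad \int_{\mathbb B}|\partial\zeta|^2=\ell\int_{\partial\mathbb B}|\zeta|^2,\qquad \int_{\mathbb B}\partial_a\zeta_{bc}\partial_b\zeta_{ac}=-\int_{\partial\mathbb B}|\zeta|^2 .
$$
We insert~\eqref{e0} and~\eqref{Q0} in~\eqref{tube} and take the coefficient of $\rho^{2\ell+q-2}$:
$$
\int_N\Big(\frac{\ell^2(\ell-1)}4\int_{\partial\mathbb B}\big(|\eta|^2+|\zeta|^2\big)+\frac{(\ell-1)^2}4\int_{\mathbb B}|d\xi|^2\Big)\,dV=0 .
$$
Thus $\eta$, $\zeta$ and $d\xi$ vanish. Since $y_a(d\xi)_{abi}=(\ell+1)\xi_{bi}$, the claim follows.

{\em Step 3: analyticity.} By induction $g-g_0$ vanishes to infinite order along $N$, and so does $\nabla Ric$. The metric is real-analytic in harmonic coordinates on $\{f\neq0\}$ in cases (a) and (b)~\cite{Co,HPW1}, and on all of $M$ in case (c)~\cite{Iv}. Each component of these sets contains a critical point of $f$. Hence $\nabla Ric=0$ on a dense set, and therefore on $M$.
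\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
By Proposition~\ref{p-rigid} it suffices to show that $B=0$ on each component $N$. If $k\leq3$, then~\eqref{main}, \eqref{wC} and Lemma~\ref{l-three} give
$$
0\geq\big(\tfrac32\lambda+3\eps\big)\int_N|B|^2\,dV ,
$$
so $B=0$.

Let $k=4$. By the Ricci equation the normal curvature is $R^\perp_{liba}=-F_{abli}-2(A_{ab})_{li}$. Hence
$$
B_{bij}[D_l,D_i]B_{blj}=\langle Ric^N,E\rangle-\omega^N+R^\perp_{liba}B_{alj}B_{bij}=Q_1 .
$$
Integrating by parts and using~\eqref{codazzi}, we obtain the Simons identity
$$
\tfrac12|C|^2+|w|^2\equiv|DB|^2+Q_1 .
$$
By~\eqref{wC} we have $\frac{15}2|C|^2-3|w|^2\geq\frac32(\frac12|C|^2+|w|^2)$. Then~\eqref{main}, Lemma~\ref{l-four} and the Kato inequality give
$$
0\geq\frac14\int_N\Big(6\big|\nabla|B|\big|^2+R^N|B|^2\Big)dV+\frac1{18}\int_N|B|^4\,dV-\frac{11\sqrt3}2\int_N|W||B|^2\,dV .
$$
By~\eqref{gauss}, $R^N>0$, so $Y(N,[g])>0$. The Yamabe--Sobolev inequality bounds the first integral from below by $Y(N,[g])\|B\|_{L^4}^2$. With the H\"older inequality we get
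$$
0\geq\frac14\Big(Y(N,[g])-22\sqrt3\,\|W\|_{L^2}\Big)\|B\|_{L^4}^2+\frac1{18}\|B\|_{L^4}^4 .
$$
Since $(22\sqrt3)^2=1452$, condition~\eqref{pinch} forces $B=0$.

Finally, we saw in the proof of Proposition~\ref{p-rigid} that $N$ is then Einstein. A closed Einstein four-manifold with positive scalar curvature and $\|W\|_{L^2}<\frac5{9\sqrt6}Y$ is a quotient of a round sphere~\cite[Theorem 1.5]{Ca}, and~\eqref{pinch} implies this bound.
\end{proof}

\section{Four and five dimensional static spaces}

Here we prove Theorem~\ref{t-static} and Corollary~\ref{c-static}. Let $(M^n,g)$ be a closed vacuum static space with $|Ric|$ constant, normalized as in Lemma~\ref{l-red}, so that $\lambda=q$.

\begin{proof}[Proof of Theorem~\ref{t-static}]
If $q\geq2$, then $k=n-q\leq3$ and $\nabla Ric=0$ by Theorem~\ref{t-main}. If $q=1$, then~\eqref{iso} gives $\nabla^2r=0$. So the critical set is totally geodesic, and $\nabla Ric=0$ by Proposition~\ref{p-rigid}.

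Thus $P$ is a parallel projection of rank $q$, and the universal cover splits as $M_1^q\times M_2^k$ with $TM_2=\ker P$. Since $P\nabla f=\nabla f$, the function $f$ depends only on $M_1$, where $\nabla^2f=-fg$. By Obata's theorem~\cite{Ob}, $M_1=\SS^q(1)$ if $q\geq2$, while $M_1=\RR$ if $q=1$. The second factor satisfies $Ric=q\,g$. This excludes $k=1$, and for $k=2,3$ it gives $M_2=\SS^k(\sqrt{(k-1)/q})$. The list follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-static}]
Suppose that $\tr(Ric^3)$ is constant. Then $e=\tr P^3-q$ is constant, and it vanishes on $N$. Along a normal geodesic, in a parallel frame, $P(r)=P(0)+rB_\nu+O(r^2)$. The computation leading to~\eqref{e0} now gives $e=-\frac32r^2|B_\nu|^2+O(r^3)$, so $B=0$. If instead the sectional curvature is non-negative, then $B=0$ because $R_{aiai}=-\frac32|B|^2$. In both cases Proposition~\ref{p-rigid} applies.
\end{proof}

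\section{Critical metrics of the volume functional}

We conclude with the proof of Theorem~\ref{t-mt}. A solution of~\eqref{mt} has constant scalar curvature~\cite{MT1}, so the traceless Ricci tensor $\rd$ has constant length and zero divergence. Taking the trace, we rewrite~\eqref{mt} as
\begin{equation}\label{mt2}
\nabla^2f=f\,Ric-\frac{1+Rf}{n-1}\,g .
\end{equation}
Near a boundary component write $g=dt^2+g_t$, and let $L=\frac12g_t^{-1}\partial_tg_t$ be the shape operator. At $t=0$ we have $\nabla^2f=-g/(n-1)$. It follows that $c=\partial_tf|_{t=0}$ is a non-zero constant. With $\kappa=1/((n-1)c)$, it also follows that
$$
L|_{t=0}=-\kappa I,\qquad g_t=(1-2\kappa t)g_0+O(t^2),\qquad f=c\big(t-\tfrac\kappa2t^2\big)+O(t^3).
$$

Let $Z=Z_0+tZ_1+O(t^2)$ be the trace-free part of the tangential block of $Ric$, viewed as an endomorphism. The trace-free tangential part of~\eqref{mt2} is $(\partial_tf)\mathring L=fZ+O(t^3)$, so
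$$
\mathring L=tZ_0+t^2\big(Z_1+\tfrac\kappa2Z_0\big)+O(t^3).
$$
The Gauss and Riccati equations give
$$
Z=\rd(g_t)-\partial_t\mathring L-(\tr L)\mathring L,\qquad\text{where}\qquad \rd(g_t)=(1+2\kappa t)\,\rd(g_0)+O(t^2).
$$
The terms of order zero give $\rd(g_0)=2Z_0$. The terms of order one give
$$
Z_1=4\kappa Z_0-2Z_1-\kappa Z_0+(n-1)\kappa Z_0,\qquad\text{that is,}\qquad 3Z_1=(n+2)\kappa Z_0 .
$$

Let $\sigma=\rd(\partial_t,\partial_t)$. By the Codazzi equation the mixed components of $Ric$ vanish at $t=0$. Hence the normal component of $\dv\rd=0$ reads $\partial_t\sigma=n\kappa\sigma$ at $t=0$, and $|\rd|^2=\frac n{n-1}\sigma^2+\tr Z^2+O(t^2)$. Therefore, on the boundary,
$$
0=\partial_t|\rd|^2=2\kappa\Big(\frac{n^2}{n-1}\,\sigma^2+\frac{n+2}3\,|Z_0|^2\Big).
$$
Since $\kappa\neq0$, the tensor $\rd$ vanishes on the boundary. Its length is constant, so $g$ is Einstein. By~\cite[Theorem 1.1]{MT2}, a compact connected Einstein solution of~\eqref{mt} is a geodesic ball in $\RR^n$, $\mathbb H^n$ or $\SS^n$, up to scaling. \qed

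\end{document}
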